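\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Par}[1]{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation) #1}}
\newcounter{spar}[section]
\newcommand{\spar}[1]{\par\bigskip\noindent\refstepcounter{spar}\textbf{\Alph{spar}. #1}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\pen}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
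\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\RE}{Re}

\title{Nodes, exact triangles and\\ multiplicative preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction.}

This note gives a short proof of the theorem of Bezrukavnikov and Kapranov \cite{BK} which identifies microlocal sheaves on a nodal curve with representations of a multiplicative preprojective algebra.

\Par{Microlocal sheaves and quivers.}
A microlocal sheaf on a nodal curve $X$ is a perverse sheaf on the normalization whose germs at the two preimages of each node are Fourier transforms of one another. When $X$ is compact, such sheaves are the finite-dimensional modules over an explicit algebra \cite[Thms. 4.3 and 5.3]{BK}. If all components are rational, this is the algebra of Crawley-Boevey and Shaw \cite{CBS}, whose moduli of representations are multiplicative quiver varieties. We prove the statement in full (Theorem \ref{thm:main}). The field of coefficients, the genera, the self-intersections and the twisting are all arbitrary.

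\Par{The idea of the proof.}
Restrict a microlocal sheaf to small circles on the two branches at a node, and identify the circles by $w=-1/z$. This gives two local systems $\Vc^+,\Vc^-$ on one circle. The definition of the Fourier transform shows that the data at the node are exactly
\[
\text{a map } b:\Vc^+\to\Vc^-,\quad\text{and an extension of } [\Vc^+\xrightarrow{b}\Vc^-] \text{ over a disk.}
\]
An extension over a disk is a homotopy from the identity to the monodromy. On a two-term complex, a homotopy is a single linear map $a$ in the direction opposite to $b$. The equation it satisfies says that the two monodromies are
\[
1+ab \qquad\text{and}\qquad 1+ba .
\]
Since $w=-1/z$ reverses the circle, the second enters the relation in the fundamental group with exponent $-1$. That relation is then the preprojective relation.

\Par{Duality.}
The same description of a node reduces the 2-Calabi-Yau property of microlocal complexes \cite[Thms. 1.9 and 3.6(b)]{BK} to Poincar\'e duality on a surface with boundary and to the trace of a block triangular matrix. We explain this in \S\ref{sec:CY}, which is not needed for Theorem \ref{thm:main}.

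\Par{Comparison with earlier work.}
The proof in \cite{BK} takes as input the classification of perverse sheaves on a disk \cite{GGM,Be}. It then computes the Fourier transform on the resulting quivers, separating unipotent from non-unipotent monodromy and using pro-projective covers in the unipotent case. A direct topological proof of that formula was later given by D'Agnolo, Hien, Morando and Sabbah \cite[Lemma 6.4.1]{DHMS}. We use neither the classification nor the formula. Lemmas \ref{lem:FT} and \ref{lem:node} take the place of both, and rely only on the general facts listed in the Appendix. Our treatment of the smooth part of the curve (Lemma \ref{lem:surface}) is the standard one, as in \cite{BK}.

The ingredients have a history, and what we contribute is this short route through them. The triangle of nearby and vanishing cycles, and the variation as a trivialization of monodromy, go back to Deligne \cite{De}. Killing a monodromy by a 2-cell appears in this setting in Nadler's lectures \cite{Na}. The picture of a node as a smoothed surface with a disk attached along the vanishing circle is due to Shende, Treumann and Williams \cite{STW}, building on Nadler's arboreal singularities. Derived analogs of Theorem \ref{thm:main} for wrapped Fukaya categories were obtained by Etg\"u and Lekili \cite{EL} from Chekanov--Eliashberg algebras, and by Karabas and Lee \cite{KL} from homotopy colimits of semifree dg-categories. The argument of \S\ref{sec:CY} is an elementary case of the Lagrangian intersection and gluing principles of \cite{PTVV,BD,ST}; see also \cite{BCS}.

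\section{Nodes as exact triangles}

\spar{Definitions.}
We recall the setting of \cite[\S\S1,3]{BK}. Fix a field $\kk$, an element $q\in\kk^*$, a compact nodal curve $X$ over $\CC$ and a line bundle $\Lc$ on $X$. Let $N$ be the set of nodes and $\wt X=\bigsqcup_{i\in I}\wt X_i$ the normalization. Denote by $g_i$ the genus of $\wt X_i$ and by $d_i$ the degree of $\Lc$ on it.

For each $x\in N$, label the two branches at $x$ as $B^+_x$ and $B^-_x$. We regard them as disjoint open disks in $\wt X$, lying in components $\wt X_{t(x)}$ and $\wt X_{s(x)}$ respectively; possibly $s(x)=t(x)$. We assume given a {\em duality structure}, that is, a symplectic form on each $T_xX$. It makes the tangent lines of the two branches dual to each other. Identifying each branch with its tangent line, we get coordinates $z:B^+_x\simeq\CC$ and $w:B^-_x\simeq\CC$ in which the pairing is $zw$.

Let $D(\CC,0)$ be the category of bounded complexes on $\CC$ whose cohomology sheaves have finite-dimensional stalks and are locally constant on $\CC^*$. The Fourier--Sato transform, from the $z$-line to the $w$-line, is
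\begin{equation}\label{eq:FT}
\wh F\,=\,Rp_{2*}\,R\Gamma_{\{\RE zw\geq 0\}}(p_1^*F)[1],\qquad F\in D(\CC,0),
\end{equation}
where $p_1,p_2$ are the two projections of $\CC^2$.

A {\em twisted sheaf} on $\wt X$ is a sheaf on the complement of the zero section in the pullback of $\Lc$, whose restriction to each fiber $\CC^*$ is locally constant with anticlockwise monodromy $q$. A {\em twisted complex} is an object of the bounded derived category of twisted sheaves. Over any open set where $\Lc$ has a nowhere vanishing continuous section, pullback by that section identifies twisted objects with ordinary ones. We fix a trivialization of $\Lc$ near each node of $X$ and use it to make this identification on $B_x^\pm$.

\begin{Defi}
A {\em microlocal complex} consists of:
\begin{enumerate}
\item[(1)] A twisted complex $F$ on $\wt X$ whose cohomology sheaves have finite-dimensional stalks and are locally constant away from the preimage of $N$.
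\item[(2)] For each $x\in N$, an isomorphism $(F|_{B_x^+})^{\wedge}\to F|_{B_x^-}$.
\end{enumerate}
It is a {\em microlocal sheaf} if $F$ is perverse. The corresponding categories are denoted by $D\Mc^{\Lc,q}(X,\emptyset)\supset\Mc^{\Lc,q}(X,\emptyset)$.
\end{Defi}

Perverse sheaves have no negative Ext's. So $\Mc^{\Lc,q}(X,\emptyset)$ is an ordinary category, whose morphisms are the maps of perverse sheaves commuting with (2).

\spar{The Fourier transform on a circle.}
Let $S$ be the circle $|z|=1$. We identify it with the circle $|w|=1$ by
\begin{equation}\label{eq:inv}
w=-1/z .
\end{equation}
Let $\Delta$ be an abstract closed disk with boundary $S$. We write $\Loc(M)$ for the category of complexes on $M$ with bounded, locally constant cohomology of finite rank.

\begin{lem}\label{lem:FT}
(a) The category $D(\CC,0)$ is equivalent to the category of pairs consisting of an object $\Ec\in\Loc(\Delta)$ and an exact triangle
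\[
\Ec|_S\lra\Vc^+\lra\Vc^-\qquad\text{in }\Loc(S).
\]
Under this equivalence, $\Vc^+=F|_{|z|=1}$ and $\Vc^-=\wh F|_{|w|=1}$, functorially in $F$.

(b) The complex $F$ is perverse if and only if $\Vc^+$ and $\Vc^-$ lie in degree $0$.
\end{lem}

\noindent{\sl Proof:}
(a) Let $j:\CC^*\to\CC$ be the inclusion. By (A1), an object $F$ is the same as a triple formed by its stalk $E=F_0=R\Gamma(\CC,F)$, its restriction $\Psi=j^*F\in\Loc(\CC^*)$, and a map
\[
E\lra(Rj_*\Psi)_0=R\Gamma(\CC^*,\Psi).
\]
By adjunction, this map is the same as a map $u:E_{\CC^*}\to\Psi$ from the constant complex. By (A2), we may replace $\CC^*$ by $S$, and $E$ by the constant complex $\Ec=E_\Delta$. Completing $u$ to an exact triangle involves no further data. This gives the equivalence, with $\Vc^+=\Psi|_S$ and $\Vc^-=\Cone(u)|_S$.

To compute $\wh F$, put $\Omega=\{\RE zw<0\}$. By \eqref{eq:FT}, $\wh F$ is the cone of the restriction map
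\[
Rp_{2*}\,p_1^*F\lra R(p_2|_\Omega)_*\bigl(p_1^*F|_\Omega\bigr).
\]
The source is the constant complex with stalk $R\Gamma(\CC,F)=E$. The coordinates $(zw,w)$ identify $\Omega$ with the product of an open half-plane and $\CC^*$. Since $z\neq0$ on $\Omega$, the complex $p_1^*F$ is locally constant there. So over $w\neq0$ the target is computed by restricting to the slice $zw=-1$, and it is the pullback of $\Psi$ under \eqref{eq:inv}. The map restricts a global section of $F$ to the point $z=-1/w$, so it is the pullback of $u$. Hence $\wh F|_{|w|=1}=\Cone(u)|_S$.

(b) By (A3), the functor $F\mapsto(\Vc^+,\Vc^-)$ is t-exact from the perverse to the standard t-structure. It kills no nonzero object, because $\Vc^+=\Vc^-=0$ forces $\Psi=0$ and $E=0$. So the $n$th perverse cohomology of $F$ vanishes exactly when $H^n(\Vc^+)=H^n(\Vc^-)=0$. \qed

\spar{Gluing.}
Let $\Sigma=\bigsqcup_i\Sigma_i$ be the compact surface obtained from $\wt X$ by removing the disks $|z|<1$ and $|w|<1$ at all nodes. Each node $x$ contributes two boundary circles. We identify both with one circle $S_x=\partial\Delta_x$, as above. A twisted complex $\Vc$ on $\Sigma$ then restricts to two ordinary complexes $\Vc^+_x,\Vc^-_x$ on $S_x$.

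\begin{prop}\label{prop:glue}
The category $D\Mc^{\Lc,q}(X,\emptyset)$ is equivalent to the category of the following data:
\begin{enumerate}
\item[(1)] A twisted complex $\Vc$ on $\Sigma$ with locally constant cohomology of finite rank.
\item[(2)] For each $x\in N$, an object $\Ec_x\in\Loc(\Delta_x)$ and an exact triangle $\Ec_x|_{S_x}\to\Vc^+_x\to\Vc^-_x$.
\end{enumerate}
Microlocal sheaves correspond to the data with $\Vc$ in degree $0$.
\end{prop}

\noindent{\sl Proof:}
Cover $\wt X$ by the disks $B_x^\pm$ and the complement of their centers. This complement retracts onto $\Sigma$. By (A1) and (A2), a microlocal complex therefore consists of $\Vc$, of objects $F_x^\pm\in D(\CC,0)$ identified with $\Vc_x^\pm$ on the unit circles, and of isomorphisms $(F^+_x)^\wedge\simeq F_x^-$. These isomorphisms let us discard $F^-_x$. What remains at $x$ is $F_x^+$, with identifications of its restriction with $\Vc^+_x$ and of the restriction of its transform with $\Vc_x^-$. By Lemma \ref{lem:FT}(a), this is (2).

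If $F$ is perverse, then $\Vc$ lies in degree $0$. Conversely, if $\Vc$ lies in degree $0$, then each $F^+_x$ is perverse by Lemma \ref{lem:FT}(b), and so is its transform $F^-_x$. \qed

\section{The preprojective relation}

\spar{Formulation.}
Choose a total order on $N$, and write $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. The algebra $\Lambda^{\Lc,q}(X)$ of \cite[Def. 5.1]{BK} is given by generators and relations. We need only the description of its modules.

\begin{Defi}
A finite-dimensional $\Lambda^{\Lc,q}(X)$-module consists of:
\begin{enumerate}
\item[(0)] Finite-dimensional vector spaces $V_i$, $i\in I$.
\item[(1)] For each $x\in N$, maps $a_x:V_{s(x)}\to V_{t(x)}$ and $b_x:V_{t(x)}\to V_{s(x)}$ such that $1+a_xb_x$ and $1+b_xa_x$ are invertible.
\item[(2)] For each $i\in I$, automorphisms $\alpha^i_\nu,\beta^i_\nu$ of $V_i$, $1\leq\nu\leq g_i$.
\end{enumerate}
For each $i$ they must satisfy the following relation, the first two products being taken in the chosen order:
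\begin{equation}\label{eq:rel}
\prod_{t(x)=i}(1+a_xb_x)\prod_{s(x)=i}(1+b_xa_x)^{-1}\prod_{\nu=1}^{g_i}[\alpha^i_\nu,\beta^i_\nu]\,=\,q^{d_i}.
\end{equation}
\end{Defi}

When all $g_i=0$, this is the multiplicative preprojective algebra of the quiver with vertices $I$ and arrows $N$, with parameters $(q^{d_i})$.

\begin{thm}[Bezrukavnikov--Kapranov]\label{thm:main}
For every compact nodal curve $X$ with a duality structure, every line bundle $\Lc$ and every $q\in\kk^*$, there is an equivalence between $\Mc^{\Lc,q}(X,\emptyset)$ and the category of finite-dimensional $\Lambda^{\Lc,q}(X)$-modules.
\end{thm}

\spar{Model case: a node.}
Choose a base point and an orientation on $S=\partial\Delta$.

\begin{lem}\label{lem:node}
Consider the category of triangles $\Ec|_S\to\Vc^+\to\Vc^-$, with $\Ec\in\Loc(\Delta)$ and $\Vc^\pm$ in degree $0$. It is equivalent to the category of pairs of maps of finite-dimensional vector spaces
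\[
b:V^+\to V^-,\qquad a:V^-\to V^+
\]
with $1+ab$ and $1+ba$ invertible. Here $V^\pm$ is the stalk of $\Vc^\pm$ at the base point, and the monodromies of $\Vc^\pm$ are
\begin{equation}\label{eq:T}
T^+=1+ab,\qquad T^-=1+ba .
\end{equation}
\end{lem}

\noindent{\sl Proof:}
Such a triangle is a map $\Vc^+\to\Vc^-$ together with an extension of its homotopy fiber to $\Delta$. The map is a linear operator $b$ with $bT^+=T^-b$. Its homotopy fiber is the complex
\[
C=[V^+\xrightarrow{\,b\,}V^-]\quad\text{in degrees }0,1,
\]
with monodromy the chain automorphism $T=(T^+,T^-)$.

The disk is obtained from $S$ by attaching one 2-cell. So by (A2), an extension to $\Delta$ is a homotopy $h$ from $1$ to $T$. Given a second such object $(C_1,T_1,h_1)$, a morphism is a pair $f=(f^+,f^-)$ commuting with $b$ and with the monodromies, together with a second order homotopy between $fh$ and $h_1f$.

Now $\Hom^\bullet(C,C_1)$ vanishes in degrees $\leq-2$. There are thus no nonzero homotopies of second or higher order, and the last datum is simply the equation $fh=h_1f$. The homotopy $h$ itself is one linear map $a:V^-\to V^+$, and the condition $T-1=dh+hd$ is \eqref{eq:T}. Hence an object is determined by $(a,b)$, and a morphism is a pair $(f^+,f^-)$ commuting with $a$ and $b$.

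Conversely, given $(a,b)$ as in the statement, the automorphisms \eqref{eq:T} satisfy $bT^+=T^-b$. So every such pair occurs. \qed

\spar{Model case: a component.}
Fix $i\in I$. Number the boundary circles of $\Sigma_i$ by $1,\dots,n$ in any order, and choose a base point on each.

\begin{lem}\label{lem:surface}
Twisted local systems of finite rank on $\Sigma_i$ form a category equivalent to that of finite-dimensional spaces $V$ with automorphisms $\gamma_1,\dots,\gamma_n$ and $\alpha_\nu,\beta_\nu$, $1\leq\nu\leq g_i$, such that
\[
\gamma_1\cdots\gamma_n\prod_{\nu=1}^{g_i}[\alpha_\nu,\beta_\nu]\,=\,q^{d_i}.
\]
The restriction to the $m$th circle has stalk $V$, and its monodromy clockwise around the removed disk is $\gamma_m$.
\end{lem}

\noindent{\sl Proof:}
Choose an interior point $p\in\Sigma_i$. The bundle $\Lc$ is topologically trivial on $\wt X_i-\{p\}$, so it has a nowhere vanishing continuous section $e$ there. Since maps from a disk to $\CC^*$ are null-homotopic, we can make $e$ agree with the fixed trivializations on the removed closed disks.

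Near $p$, write $e=\varphi e_0$, where $e_0$ is a trivialization defined also at $p$. The function $\varphi$ has winding number $d_i$, by the topological definition of degree. For a twisted local system $\Vc$, the pullbacks $e^*\Vc$ and $e_0^*\Vc$ differ by tensoring with the pullback under $\varphi$ of the rank one local system on $\CC^*$ with monodromy $q$. Therefore $e^*$ identifies twisted local systems on $\Sigma_i$ with those local systems on $\Sigma_i-\{p\}$ whose anticlockwise monodromy around $p$ is $q^{d_i}$.

Finally, choose a standard system of paths from an interior base point to the boundary circles, in the prescribed order. Then $\pi_1(\Sigma_i-\{p\})$ is free on the clockwise boundary loops $\gamma_m$ and on handle loops $\alpha_\nu,\beta_\nu$. The product $\gamma_1\cdots\gamma_n\prod[\alpha_\nu,\beta_\nu]$ is an anticlockwise loop around $p$. \qed

\spar{Proof of Theorem \ref{thm:main}.}
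We translate the data of Proposition \ref{prop:glue}, with $\Vc$ in degree $0$. Choose a base point on each $S_x$. On the boundary of $\Sigma_i$, list first the $+$ circles of the nodes with $t(x)=i$, then the $-$ circles of the nodes with $s(x)=i$, each in the order of $N$. By Lemma \ref{lem:surface}, $\Vc$ amounts to spaces $V_i$ with automorphisms $\alpha^i_\nu,\beta^i_\nu,\gamma_x^\pm$ such that
\begin{equation}\label{eq:pi1}
\prod_{t(x)=i}\gamma_x^+\prod_{s(x)=i}\gamma_x^-\prod_{\nu=1}^{g_i}[\alpha^i_\nu,\beta^i_\nu]\,=\,q^{d_i}.
\end{equation}
Orient $S_x$ clockwise in the coordinate $z$. By \eqref{eq:inv}, this is anticlockwise in $w$. So $\Vc_x^+$ is the space $V_{t(x)}$ with monodromy $\gamma_x^+$, and $\Vc_x^-$ is the space $V_{s(x)}$ with monodromy $(\gamma_x^-)^{-1}$. By Lemma \ref{lem:node}, the triangle at $x$ amounts to maps $a_x,b_x$ with
\[
\gamma_x^+=1+a_xb_x,\qquad\gamma_x^-=(1+b_xa_x)^{-1}.
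\]
These equations eliminate $\gamma_x^\pm$ and turn \eqref{eq:pi1} into \eqref{eq:rel}. By the same two lemmas, morphisms are the families of maps of the $V_i$ which commute with all $a_x,b_x,\alpha^i_\nu,\beta^i_\nu$. \qed

\begin{rem}
Lemma \ref{lem:node} holds for either orientation of $S$. We read boundary monodromies clockwise because this gives the exponent $+d_i$ in \eqref{eq:rel}.
\end{rem}

\section{Duality for microlocal complexes}\label{sec:CY}

\spar{Formulation.}
The following is the Calabi-Yau property in the sense of \cite{BK}. The proof given there glues the duality for the functor $\mu hom$ of \cite{KS}, which we do not need.

\begin{thm}[Bezrukavnikov--Kapranov]\label{thm:CY}
For $F,G\in D\Mc^{\Lc,q}(X,\emptyset)$ there is a quasi-isomorphism, functorial in $F$ and $G$,
\[
R\Hom(F,G)^*\,\simeq\,R\Hom(G,F)[2].
\]
\end{thm}

\spar{Model case: a short exact sequence.}
Let $\tau=(E\to V^+\to V^-)$ and $\tau_1=(E_1\to V_1^+\to V_1^-)$ be short exact sequences of bounded complexes of finite-dimensional spaces. Put
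\[
\gen(\tau,\tau_1)=\Hom^\bullet(E,E_1)\oplus\Hom^\bullet(V^+,V_1^+)\oplus\Hom^\bullet(V^-,V_1^-).
\]
Let $\pen(\tau,\tau_1)\subset\gen(\tau,\tau_1)$ be the subcomplex of triples compatible with the two sequences. Composition followed by the signed sum of supertraces
\begin{equation}\label{eq:form}
\str_{V^+}-\str_{V^-}-\str_E
\end{equation}
is a perfect pairing between $\gen(\tau,\tau_1)$ and $\gen(\tau_1,\tau)$.

\begin{lem}\label{lem:lagr}
This pairing gives an exact sequence of dg-bifunctors
\[
0\lra\pen(\tau_1,\tau)\lra\gen(\tau_1,\tau)\lra\pen(\tau,\tau_1)^*\lra0 .
\]
\end{lem}

\noindent{\sl Proof:}
The expression \eqref{eq:form} vanishes on block triangular endomorphisms, so the two subcomplexes $\pen$ are orthogonal. Let $e,v,e_1,v_1$ be the total dimensions of $E,V^-,E_1,V_1^-$. The two subcomplexes have dimensions $ee_1+vv_1+ve_1$ and $ee_1+vv_1+ev_1$. Their sum is $ee_1+(e+v)(e_1+v_1)+vv_1=\dim\gen$. \qed

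\medskip
Short exact sequences, with the Hom complexes $\pen$, are a dg-model for the category of exact triangles in $D^b(\kk)$. Indeed, every arrow is quasi-isomorphic to an injective one. Moreover,
\[
\pen(\tau,\tau_1)=\Hom^\bullet(E,E_1)\times_{\Hom^\bullet(E,V_1^+)}\Hom^\bullet(V^+,V_1^+)
\]
is a homotopy fiber product, because restriction from $V^+$ to $E$ is surjective. By (A2), the lemma therefore applies stalkwise to triangles of local systems.

\spar{Proof of Theorem \ref{thm:CY}.}
Put $Z=\Sigma\sqcup\bigsqcup_x\Delta_x$ and $S=\bigsqcup_xS_x$, so that $\partial Z$ consists of three copies of $S$. The complex orientation of $\Sigma$ induces opposite orientations on the $+$ and $-$ copies. Orient $S$ as the $+$ copy, and orient the $\Delta_x$ so that their boundaries agree with the $-$ copy.

By Proposition \ref{prop:glue}, each of $F,G$ is a locally constant complex on $Z$, twisted on $\Sigma$, with an exact triangle on its three boundary values. Let $\Hc(F,G)\in\Loc(Z)$ be the internal Hom of these two complexes. It is untwisted, and the trace makes it dual to $\Hc(G,F)$. The two triangles give objects $\pen(F,G)$ and $\gen(F,G)$ of $\Loc(S)$. Set
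\[
\begin{gathered}
A=R\Gamma(Z,\Hc(F,G)),\qquad P=R\Gamma(S,\pen(F,G)),\\
K=R\Gamma(\partial Z,\Hc(F,G))=R\Gamma(S,\gen(F,G)).
\end{gathered}
\]
Then Proposition \ref{prop:glue} gives
\[
R\Hom(F,G)=A\times_KP=\Cone(A\oplus P\to K)[-1].
\]

Let primes denote the same complexes with $F$ and $G$ interchanged. Poincar\'e duality on $\partial Z$ gives $K^*\simeq K'[1]$. With our orientations, this duality is the integral over $S$ of the pairing \eqref{eq:form}. Under it, the maps $K^*\to A^*$ and $K^*\to P^*$ become the canonical maps
\[
K'[1]\lra\Cone(A'\to K')[1],\qquad K'[1]\lra\Cone(P'\to K')[1].
\]
The first identification is (A4) for $Z$. The second is Lemma \ref{lem:lagr} combined with Poincar\'e duality on $S$. The dual of $A\times_KP$ is the homotopy pushout of these two maps. Hence
\[
R\Hom(F,G)^*\,\simeq\,\Cone(A'\oplus P'\to K')[1]\,=\,R\Hom(G,F)[2],
\]
and every step is functorial in $F$ and $G$. \qed

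\appendix
\section{Conventions and standard facts.}

As in \cite{BK}, derived categories of sheaves of $\kk$-vector spaces are regarded as dg-categories, or as stable $\infty$-categories. Categories of diagrams and fiber products are understood in the homotopy sense, and an exact triangle means a homotopy fiber sequence. Perversity is normalized so that local systems in degree $0$ are perverse. We use the following general facts.

\medskip\noindent{\bf (A1) Gluing.}
Derived categories of sheaves, twisted or not, satisfy descent for finite open covers. Let $j:U\to M$ be an open embedding with closed complement $i:Y\to M$. Then restriction identifies complexes on $M$ with triples $(F_Y,\,F_U,\,F_Y\to i^*Rj_*F_U)$. See \cite[\S A.8]{Lu}.

\medskip\noindent{\bf (A2) Local systems.}
Let $M$ be a manifold, possibly with boundary, with finitely many components. Then $\Loc(M)$ is the category of functors from the fundamental $\infty$-groupoid of $M$ to the category $D^b(\kk)$ of bounded complexes of finite-dimensional spaces, compatibly with pullback; see \cite[\S A.4]{Lu}, \cite{Ho}. In particular, $\Loc(M)$ and the cohomology of its objects are homotopy invariant, and they can be described cell by cell. In dimension $\leq2$, an object assigns a complex to each vertex, a homotopy equivalence to each edge, and to each 2-cell a homotopy from the identity to the boundary monodromy. A morphism assigns to these cells a chain map, a homotopy and a second order homotopy, respectively.

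\medskip\noindent{\bf (A3) Fourier transform.}
The functor \eqref{eq:FT} preserves $D(\CC,0)$ and is exact for the perverse t-structure \cite[\S3.7, Prop. 10.3.18]{KS}. This fact already underlies the definition of microlocal sheaves.

\medskip\noindent{\bf (A4) Poincar\'e--Lefschetz duality.}
Let $M$ be a compact oriented $n$-manifold and $\Hc\in\Loc(M)$. Then $R\Gamma(M,\Hc)^*\simeq R\Gamma(M,\partial M;\Hc^\vee)[n]$. Under this isomorphism and the one for $\partial M$, the dual of restriction to the boundary is the connecting map $R\Gamma(\partial M,\Hc^\vee)[n-1]\to R\Gamma(M,\partial M;\Hc^\vee)[n]$. This is Verdier duality \cite[Ch. III]{KS}.

\end{document}
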